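\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\wcon}{\stackrel{\mathcal D}{\longrightarrow}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}

\title{A leave-one-out proof of root-$n$ normality for semiparametric composite quantile regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kai, Li and Zou introduced a composite quantile estimator for the linear part of the varying-coefficient partially linear model. Their central theorem asserts that it is asymptotically normal at the root-$n$ rate when the bandwidth satisfies $nh^4\to0$ and $nh^2/\log(1/h)\to\infty$. We give a self-contained proof that needs no Bahadur representation, uniform kernel estimate, $U$-statistic projection or empirical process theory. It rests on one consequence of convexity: deleting an observation moves a suitably localized fit by $O(1/(nh))$ on average. The proof covers the whole bandwidth range and shows that the logarithm can be dropped. The oracle property of the one-step sparse estimator follows in a few lines.
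\end{abstract}

\section{Introduction}\label{s1}

In semiparametric regression, a finite-dimensional parameter is often estimated after a nonparametric fit has been computed from the same data. A standard example is the varying-coefficient partially linear model
\begin{equation}\label{model}
Y=\alpha_0(U)+X^T\alpha(U)+Z^T\beta_0+\varepsilon,
\end{equation}
where $U$ is scalar, $X\in\mathbb R^{d_1}$, $Z\in\mathbb R^{d_2}$, and $\varepsilon$ is independent of the covariates. Fan and Huang \cite{FH} treated this model by profile least squares. Kai, Li and Zou \cite{KLZ} instead used the composite quantile regression (CQR) loss of Zou and Yuan \cite{ZY}. Their main result, Theorem 3.2 of \cite{KLZ}, gives the limit law of the resulting estimator of $\beta_0$. Both their efficiency comparison for $\beta_0$ and their oracle property depend on it.

The proof in \cite{KLZ} linearizes the local estimator uniformly in $u$, substitutes the result into the second-stage loss, and projects a double sum. The linearization, display (7.3) there, has a stochastic remainder of order $\log^{1/2}(1/h)/(nh)$ on the original scale. This is too small: for a sample quantile of $nh$ observations, the remainder already has order $(nh)^{-3/4}$ \cite{Kiefer}. With the uniform remainder $\{\log n/(nh)\}^{3/4}$ known for local quantile fits \cite{KLX,GS}, that route requires $nh^3/\log^3n\to\infty$.

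The closest earlier work that gets past this obstacle is by Volgushev, Chao and Cheng \cite{VCC} and Galvao, Gu and Volgushev \cite{GGV}. They consider quantile regression on disjoint groups of size $T$ and bound the \emph{mean} of the remainder by $O(\log T/T)$, using empirical processes. With $T=nh$, this corresponds to $nh^2/\log^2n\to\infty$, which is still more than \cite{KLZ} assumes. See \cite{FGW,CW} for finer expansions of the bias of quantile regression.

Our proof does not linearize the local estimator. We show that it is stable under deletion of one observation, by asking how much the loss could be reduced if fresh observations were added. We then subtract a multiple of the local first-order condition from the second-stage score, so that the first-stage error cancels to first order. One covariance calculation finishes the argument. Beyond the central limit theorem, we quote only Rosenthal's inequality and the convexity lemma.

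Several ingredients are borrowed. The correction of the score is the usual first-step adjustment of Newey \cite{Newey}. Using stability in place of sample splitting, and bounding a covariance by deleting two observations, follow Chen, Syrgkanis and Austern \cite{CSA}. They assume mean-square stability, whereas we use a one-sided version of their calculation that needs only first moments. The link between excess risk and stability of the \emph{loss} is familiar from \cite{SSSS}, and the monotonicity of expected sample minima from \cite{MMW}. The passage to stability of the \emph{minimizer}, for a piecewise linear loss, is Lemma \ref{stable}(b), for which we know no earlier source.

Section \ref{s2} defines the estimator and states the theorem. Section \ref{s3} treats variable selection, and Section \ref{s4} discusses the scope of the argument. The conditions and all proofs are in Section \ref{s5}.

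\section{Semiparametric composite quantile regression}\label{s2}

We observe $n$ independent copies of $(U,X,Z,Y)$ from \eqref{model}. Write $F$ and $f$ for the distribution function and density of $\varepsilon$, and $f_U$ for the density of $U$. Fix $q$ and put
\[
\tau_k=\frac{k}{q+1},\qquad c_k=F^{-1}(\tau_k),\qquad c=\sum_{k=1}^qf(c_k),\qquad \tau_{kk'}=\tau_k\wedge\tau_{k'}-\tau_k\tau_{k'}.
\]
Let $\rho_\tau(r)=r\{\tau-I(r<0)\}$. For a kernel $K$ and bandwidth $h$, the first stage minimizes
\begin{equation}\label{first}
\sum_{i=1}^n\sum_{k=1}^q\rho_{\tau_k}\bigl[Y_i-a_{0k}-b_0(U_i-u)-X_i^T\{a+b(U_i-u)\}-Z_i^T\beta\bigr]K\Bigl(\frac{U_i-u}h\Bigr)
\end{equation}
over all the coefficients. This gives $\tilde a_{0k}(u)$, $\tilde a(u)$ and $\tilde\beta(u)$. The \emph{semi-CQR estimator} $\hat\beta$ then minimizes
\begin{equation}\label{second}
\sum_{i=1}^n\sum_{k=1}^q\rho_{\tau_k}\{Y_i-\tilde a_{0k}(U_i)-X_i^T\tilde a(U_i)-Z_i^T\beta\}.
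\end{equation}
Ties among minimizers may be broken in any measurable way.

Let $e_k$ be the $k$th unit vector and $V_k=(e_k^T,X^T,Z^T)^T$. The quantities in the limit law are
\begin{gather*}
D_1(u)=\sum_kf(c_k)E(V_kV_k^T\mid U=u),\qquad S=E(ZZ^T),\\
\delta_k=E\Bigl\{Z\sum_jf(c_j)(e_j^T,X^T,0^T)\Bigm|U\Bigr\}D_1^{-1}(U)V_k,\qquad
\Delta=\sum_{k,k'}\tau_{kk'}E\{(Z-\delta_k)(Z-\delta_{k'})^T\}.
\end{gather*}
They agree with those of \cite{KLZ}. A subscript $i$ denotes evaluation at the $i$th observation. Put $\eta_k=I(\varepsilon<c_k)-\tau_k$ and $W_n=n^{-1/2}\sum_{i,k}\eta_{ik}(Z_i-\delta_{ik})$.

\begin{theorem}\label{main}
Assume conditions \textup{(A1)--(A6)} of Section \ref{s5}. If $nh^4\to0$ and $nh^2\to\infty$, then
\[
\sqrt n(\hat\beta-\beta_0)=-(cS)^{-1}W_n+o_p(1)\wcon N\bigl(0,c^{-2}S^{-1}\Delta S^{-1}\bigr).
\]
\end{theorem}

\begin{remark}\label{conditions}
Conditions (A1)--(A5) follow from (C1)--(C4) and (C6) of \cite{KLZ}, with the support of $U$ read as a compact interval. Condition (A6) asks for continuity of $D_1$ and a bounded third conditional moment of $X$. It is absent from the printed list in \cite{KLZ}, but the proof there uses more. Continuity of $D_1$ enters through the expansion $E[S_n^*(u)]=f_U(u)S^*(u)+O(h^2)$. Moments of $X$ enter when Lemma 7.1 of \cite{KLZ} is applied to summands that grow linearly in $|X|$. To cover all admissible bandwidths, that lemma needs a conditional moment of order greater than four.
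\end{remark}

Theorem \ref{main} does not rely on the pointwise theory of the first stage. For completeness we record that theory too. Let $\mu_2=\int t^2K(t)\,dt$, $\nu_0=\int K^2(t)\,dt$, and
\[
\Sigma_1(u)=\sum_{k,k'}\tau_{kk'}E(V_kV_{k'}^T\mid U=u),\qquad \zeta(u)=(\alpha_0''(u)1_q^T,\alpha''(u)^T,0^T)^T.
\]
Let $\tilde\theta_1(u)$ stack the errors $\tilde a_{0k}(u)-\alpha_0(u)-c_k$ for $k\le q$, then $\tilde a(u)-\alpha(u)$, then $\tilde\beta(u)-\beta_0$.

\begin{theorem}\label{pointwise}
Assume \textup{(A1)--(A6)}, $h\to0$ and $nh\to\infty$. At an interior point $u$ of the support of $U$,
\[
\sqrt{nh}\Bigl\{\tilde\theta_1(u)-\frac{\mu_2h^2}2\zeta(u)+o_p(h^2)\Bigr\}\wcon N\Bigl(0,\frac{\nu_0}{f_U(u)}D_1^{-1}(u)\Sigma_1(u)D_1^{-1}(u)\Bigr).
\]
If \eqref{first} is minimized with $\beta$ held at a root-$n$ consistent estimator, the same holds after deleting the rows and columns belonging to $\beta$ from $\tilde\theta_1$, $\zeta$, $D_1$ and $\Sigma_1$.
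\end{theorem}

This corresponds to Theorems 3.1 and 3.3 of \cite{KLZ}. The term $o_p(h^2)$, omitted there, can be discarded when $nh^5=O(1)$.

\section{Variable selection}\label{s3}

Write $\beta_0=(\beta_{10}^T,0^T)^T$, where no entry of $\beta_{10}$ vanishes. Let $S_1$ and $\Delta_1$ be the blocks of $S$ and $\Delta$ belonging to $\beta_{10}$. The SCAD penalty \cite{FL} satisfies $p_\lambda'(x)=\lambda$ for $0\le x\le\lambda$, and $p_\lambda'(x)=0$ once $x$ exceeds a fixed multiple of $\lambda$. The one-step estimator $\hat\beta^{\rm OSE}$ of \cite{ZL,KLZ} minimizes \eqref{second} plus $nq\sum_jp'_{\lambda_n}(|\hat\beta_j|)|\beta_j|$.

\begin{theorem}[Oracle property]\label{oracle}
In the setting of Theorem \ref{main}, let $\lambda_n\to0$ and $\sqrt n\lambda_n\to\infty$. Then $P(\hat\beta_2^{\rm OSE}=0)\to1$ and
\[
\sqrt n(\hat\beta_1^{\rm OSE}-\beta_{10})\wcon N\bigl(0,c^{-2}S_1^{-1}\Delta_1S_1^{-1}\bigr).
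\]
\end{theorem}

This is Theorem 4.1 of \cite{KLZ}, again without the logarithm.

\section{Discussion}\label{s4}

Each bandwidth condition has a plain role in the proof. The smoothing bias is $O(h^2)$. The influence of an observation on its own fit and the mean squared error of the local fit are both $O(1/(nh))$. The two conditions say exactly that these orders are $o(n^{-1/2})$. No logarithm appears because no maximum over $u$ is taken. We have not treated the single-quantile results in Section 2 of \cite{KLZ}, where the error law may depend on the covariates.

\section{Proofs}\label{s5}

We work under the following conditions.
\begin{itemize}
\item[(A1)] The support $\Omega$ of $U$ is a compact interval, on which $f_U$ is continuous and positive.
\item[(A2)] The functions $\alpha_0$ and $\alpha$ are twice continuously differentiable on $\Omega$.
\item[(A3)] The kernel $K$ is a symmetric Lipschitz density with bounded support.
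\item[(A4)] The vector $Z$ is bounded.
\item[(A5)] The density $f$ is bounded, and it is positive and Lipschitz near each $c_k$. The matrix $D_1(u)$ is nonsingular for each $u\in\Omega$.
\item[(A6)] $D_1$ is continuous on $\Omega$, and $\sup_{u\in\Omega}E(|X|^3\mid U=u)<\infty$.
\end{itemize}
Rescaling $h$, we take $K$ to be supported in $[-1,1]$. Throughout, $n$ is large, $m=nh$ and $N=1+|X|$. Constants $C$ may change from line to line and do not depend on $n$ or $u$. By (A5), for all $x$ and $y$,
\begin{equation}\label{F}
P(|\varepsilon-x|\le|y|)\le C|y|,\qquad |F(c_k+y)-\tau_k-f(c_k)y|\le Cy^2.
\end{equation}

\emph{Rosenthal's inequality} \cite{Ros} states that independent centered vectors $\xi_i$ of fixed dimension satisfy $E|\sum\xi_i|^3\le C\{(\sum E|\xi_i|^2)^{3/2}+\sum E|\xi_i|^3\}$.

The \emph{convexity lemma} \cite{Pollard,HP} concerns random convex functions with $M_n(s)=\frac12s^THs+w_n^Ts+o_p(1)$ for each $s$, where $H$ is fixed and positive definite and $w_n=O_p(1)$. It states that the expansion is uniform on compact sets, and that any minimizer equals $-H^{-1}w_n+o_p(1)$.

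For $u\in\Omega$, put $t=(U-u)/h$ and $V_k^*=(V_k^T,t,tX^T)^T\in\mathbb R^p$. Reparametrize \eqref{first} by the vector $\theta\in\mathbb R^p$ that stacks
\[
a_{0k}-\alpha_0(u)-c_k\ (k\le q),\quad a-\alpha(u),\quad \beta-\beta_0,\quad h\{b_0-\alpha_0'(u)\},\quad h\{b-\alpha'(u)\}.
\]
Let $r_u$ be the error of the linear Taylor approximation at $u$ to $\alpha_0(U)+X^T\alpha(U)$, with $X$ held fixed. When $|t|\le1$, we have $|r_u|\le Ch^2N$ and $|V_k^*|\le CN$. The first-stage estimate $\tilde\theta(u)$ minimizes $\sum_i\ell_{u,i}$, where
\[
\ell_u(\theta)=K(t)\sum_k\{\rho_{\tau_k}(\varepsilon-c_k+r_u-\theta^TV_k^*)-\rho_{\tau_k}(\varepsilon-c_k+r_u)\}.
\]
This function is convex and $C_0N$-Lipschitz for some $C_0\ge1$. It has the subgradient
\[
\psi_u(\theta)=K(t)\sum_kV_k^*\{I(\varepsilon-c_k+r_u<\theta^TV_k^*)-\tau_k\}.
\]
Finally, set
\[
g_u=K(t)\sum_k\eta_kV_k^*,\qquad H(u)=h^{-1}E\Bigl\{K(t)\sum_kf(c_k)V_k^*V_k^{*T}\Bigr\}.
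\]

\begin{lemma}\label{score}
Uniformly in $u\in\Omega$, for small $h$ and $|\theta|$ and for unit vectors $v$,
\begin{gather}
|E\psi_u(\theta)-hH(u)\theta|\le Ch(|\theta|^2+h^2),\qquad C^{-1}\le v^TH(u)v\le C,\label{mean}\\
E|\psi_u(\theta)|^2+E|\psi_u(\theta)|^3\le Ch,\qquad E|\psi_u(\theta)-g_u|^2\le Ch(|\theta|+h^2),\label{moments}
\end{gather}
and $\Var\{v^T\psi_u(\theta)\}\ge h/C$.
\end{lemma}

\begin{proof}
The upper bounds follow from \eqref{F} and $E\{K(t)N^3\}\le Ch$, on conditioning on the covariates.

For the lower bounds, write $v^TV_k^*=V_k^T(v_1+t\Pi v_2)$. Here $v=(v_1,v_2)$, and $\Pi$ is the injective map $(b_0,b)\mapsto(b_01_q,b,0)$. Then
\begin{equation}\label{H}
v^TH(u)v=\int_{u+ht\in\Omega}K(t)\,(v_1+t\Pi v_2)^T(f_UD_1)(u+ht)\,(v_1+t\Pi v_2)\,dt.
\end{equation}
The matrix $f_UD_1$ is uniformly positive definite, and the range of integration contains $[0,1]$ or $[-1,0]$. So \eqref{H} is at least $1/C$, and the same is true with $K^2$ in place of $K$. The covariance matrix $(\tau_{kk'})$ of the $\eta_k$ is positive definite, because the $c_k$ cut the line into $q+1$ intervals of positive probability. Hence $\Var(v^Tg_u)\ge h/C$. The last bound in \eqref{moments} transfers this to $\psi_u(\theta)$.
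\end{proof}

Until the end of the proof of Theorem \ref{main}, assume its bandwidth conditions and put
\[
\gamma=(nh^2)^{-1/6}\to0,\qquad B=\{\theta:|\theta|\le\gamma\}.
\]
Note that $h^2\le n^{-1/2}\le\gamma$ and $h^4\le1/m$.

Fix $u$, and let $L$ and $\Psi$ be the sums of $\ell_u$ and $\psi_u$ over $n_0\in\{n-1,n-2\}$ observations. Let $\bar\theta$ be the minimizer of $L$ on $B$ of least norm. It is jointly measurable in $u$ and the data, being the limit of the minimizers on $B$ of $L(\theta)+|\theta|^2/j$. For $w\ge1$, define
\[
\Theta(w)=\{\theta\in B:\ L(\theta)\le L(y)+w|\theta-y|\text{ for all }y\in B\}.
\]
\emph{If a $w$-Lipschitz function is added to $L$, every minimizer of the sum on $B$ lies in $\Theta(w)$.} Put
\[
R(w)=\max_{\theta\in\Theta(w)}|\theta|,\qquad d(w)=\max_{\theta\in\Theta(w)}|\theta-\bar\theta|\le2R(w).
\]

\begin{lemma}\label{stable}
Uniformly in $u\in\Omega$ and $w\ge1$,
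\[
\textup{(a)}\quad ER(w)^2\le C(1/m+w^2/m^2),\qquad\qquad\textup{(b)}\quad Ed(w)\le Cw/m.
\]
\end{lemma}

\begin{proof}
Write $R=R(w)$ and $d=d(w)$.

(a) For $\theta\in\Theta(w)$ and $y\in B$, convexity gives
\begin{equation}\label{monotone}
\Psi(y)^T(\theta-y)\le w|\theta-y|.
\end{equation}
Let $C(h^2+w/m)\le x\le\gamma/C$ with $C$ large, and consider the $2p$ points $y=\pm xH(u)^{-1}e_j\in B$. By \eqref{mean} and \eqref{moments}, Rosenthal's inequality and Markov's inequality show that, outside an event of probability $C(\sqrt m\,x)^{-3}$, all these points satisfy
\[
\Bigl|\frac{\Psi(y)}{n_0h}\mp xe_j\Bigr|+\frac{w}{n_0h}\le\frac{x}{2\sqrt p}.
\]
In that case \eqref{monotone} gives $|\theta_j|\le Cx+|\theta|/(2\sqrt p)$ for every $j$, so $|\theta|\le Cx$. Thus $P(R>Cx)\le C(\sqrt m\,x)^{-3}$. This also holds for $x>\gamma/C$, since $R\le\gamma$. Integrating the tail proves (a).

(b) For $w\ge\sqrt m$, this follows from (a). So assume $w<\sqrt m$, in which case $E(R^2+h^4)\le C/m$. Draw $J\ge1/h$ fresh observations, with total loss $L'$ and total score $\Psi'$. We bound from both sides the gain from refitting,
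\[
\mathcal G=(L+L')(\bar\theta)-\min_B(L+L')\ge0.
\]

\emph{The gain is small.} Let $\Lambda_j$ be the expected minimum on $B$ of the loss of $j$ observations. Since $L(\bar\theta)\ge\Psi(0)^T\bar\theta$, the Cauchy--Schwarz inequality gives $-\Lambda_{n_0}\le C(\sqrt m+mh^2)/\sqrt m\le C$. The function $L+L'$ is $1+J/n_0$ times the average of the losses of all subsamples of size $n_0$. A minimum of an average is at least the average of the minima, so $\Lambda_{n_0+J}\ge(1+J/n_0)\Lambda_{n_0}$. Also $L'(\bar\theta)\le\Psi'(\bar\theta)^T\bar\theta$, whose expectation is at most $CJh\,E(R^2+h^4)$ by \eqref{mean}. Therefore
\begin{equation}\label{gain}
E\mathcal G=\Lambda_{n_0}-\Lambda_{n_0+J}+EL'(\bar\theta)\le CJh/m.
\end{equation}

\emph{The gain controls $d$.} Condition on the original sample, and write $E'$ for the conditional expectation. Choose $\theta\in\Theta(w)$ with $\bar\theta-\theta=dv$ and $|v|=1$. By the definition of $\Theta(w)$ and the convexity of $L'$,
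\[
\mathcal G\ge(L+L')(\bar\theta)-(L+L')(\theta)\ge d\{v^T\Psi'(\theta)-w\}.
\]
As $\mathcal G\ge0$, we may take the positive part on the right. The mean of $v^T\Psi'(\theta)$ is at most $CJh(R+h^2)$ in absolute value. Its centered part $\chi$ has $E'\chi^2\ge Jh/C$ and $E'|\chi|^3\le C(Jh)^{3/2}$, by Lemma \ref{score} and Rosenthal's inequality. By Cauchy--Schwarz,
\[
E'\chi_+=\tfrac12E'|\chi|\ge\frac{(E'\chi^2)^2}{2E'|\chi|^3}\ge\frac{\sqrt{Jh}}{C}.
\]
Take $J=\lceil C_1w^2/h\rceil$, with the constant $C_1$ so large that this is at least $2w$. Since $d\le2R$, we obtain
\[
E'\mathcal G\ge wd-CJh(R^2+h^4).
\]
Taking expectations and using \eqref{gain} gives $wEd\le CJh/m\le Cw^2/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\beta=\beta_0+s/\sqrt n$, and let $M_n(s)$ be \eqref{second} minus its value at $s=0$. Let $P_k=(e_k^T,X^T,0^T)^T\in\mathbb R^p$. The convex function $M_n$ has the subgradient
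\[
T_n(s)=n^{-1/2}\sum_i\phi_i(\tilde\theta(U_i)),\qquad
\phi(\theta)=Z\sum_k\{I(\varepsilon-c_k<P_k^T\theta+Z^Ts/\sqrt n)-\tau_k\}.
\]
We shall prove that, uniformly for $s$ in bounded sets,
\begin{equation}\label{goal}
E|T_n(s)-cSs-W_n|\to0.
\end{equation}
Integrating along the segment from $0$ to $s$ then gives
\begin{equation}\label{quadratic}
M_n(s)=\tfrac c2s^TSs+W_n^Ts+o_p(1).
\end{equation}
The matrix $S$ is positive definite by (A5), and $W_n\wcon N(0,\Delta)$ by the central limit theorem. So the convexity lemma yields the theorem. In the proof of \eqref{goal}, constants may depend on a bound for $|s|$.

\medskip\noindent\emph{Step 1: leaving one observation out.}
Let $\theta^{-i}(u)$, $R^{-i}(u)$ and $d^{-i}(u)$ denote $\bar\theta$, $R(C_0N_i)$ and $d(C_0N_i)$ for the sample without observation $i$. Suppose $R^{-i}(u)<\gamma$. Then all minimizers on $B$ of the full loss are interior to $B$, so by convexity they are exactly its global minimizers. Hence $|\tilde\theta(u)-\theta^{-i}(u)|\le d^{-i}(u)$.

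Each residual of observation $i$ in $\phi_i$ or $\psi_{u,i}$ has the form $\varepsilon_i-x-v^T\theta$, where $x$ and $v$ depend only on its covariates and $|v|\le CN_i$. Such a residual has the same nonzero sign at $\tilde\theta(u)$ as at $\theta^{-i}(u)$, unless
\[
R^{-i}(u)=\gamma\qquad\text{or}\qquad|\varepsilon_i-x-v^T\theta^{-i}(u)|\le CN_id^{-i}(u).
\]
The leave-one-out quantities are independent of $\varepsilon_i$. By \eqref{F} and Lemma \ref{stable}, this exceptional event has probability at most $CN_i^2/(m\gamma^2)$ given $(U_i,X_i,Z_i)$. The bound applies both to fixed $u$ and to $u=U_i$.

Since $\phi$ is bounded and $\sqrt n\,h=\gamma^{-3}$, it follows that
\begin{equation}\label{loo1}
E\Bigl|T_n(s)-n^{-1/2}\sum_i\phi_i(\theta^{-i}(U_i))\Bigr|\le\frac{C\sqrt n}{m\gamma^2}=C\gamma.
\end{equation}
Next, by optimality, some subgradients of the $\ell_{u,i}$ at $\tilde\theta(u)$ sum to zero. Outside the exceptional events for observation $i$, the $i$th of them equals $\psi_{u,i}(\theta^{-i}(u))$. Both vectors are always bounded by $CK(t_i)N_i$. Thus
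\begin{equation}\label{loo2}
E\Bigl|\sum_i\psi_{u,i}(\theta^{-i}(u))\Bigr|\le\frac{CnE\{K(t)N^3\}}{m\gamma^2}\le\frac C{\gamma^2}.
\end{equation}

\medskip\noindent\emph{Step 2: cancelling the linear term.}
Define the bounded deterministic matrix
\[
A(u)=f_U(u)\,E\Bigl\{Z\sum_kf(c_k)P_k^T\Bigm|U=u\Bigr\}H(u)^{-1}.
\]
For a nonrandom measurable function $\vartheta:\Omega\to B$, put
\[
\Gamma(\vartheta)=\phi(\vartheta(U))-h^{-1}\int_\Omega A(u)\psi_u(\vartheta(u))\,du,\qquad\bar\Gamma(\vartheta)=E\Gamma(\vartheta).
\]
By \eqref{loo1} and \eqref{loo2},
\begin{equation}\label{orth}
E\Bigl|T_n(s)-n^{-1/2}\sum_i\Gamma_i(\theta^{-i})\Bigr|\le C\gamma.
\end{equation}
Expand $\bar\Gamma$ using \eqref{F} and \eqref{mean}. Both parts have the linear term $\int AH\vartheta$, and these cancel. Hence
\[
|\bar\Gamma(\vartheta)-cSs/\sqrt n|\le C\Bigl(\int_\Omega|\vartheta|^2+h^2+1/n\Bigr).
\]
Lemma \ref{stable}(a) with $w=1$ now gives
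\begin{equation}\label{drift}
E\Bigl|n^{-1/2}\sum_i\bar\Gamma(\theta^{-i})-cSs\Bigr|\le C\sqrt n\,(1/m+h^2)\to0.
\end{equation}

\medskip\noindent\emph{Step 3: the fluctuation.}
Replace the indicators in $\Gamma$ by $I(\varepsilon<c_k)$. This gives the centered vector
\[
\Gamma^0=\sum_k\eta_k(Z-\delta_k^h),\qquad\delta_k^h=h^{-1}\int_\Omega A(u)K(t)V_k^*\,du.
\]
Each threshold has moved by at most $C\gamma N$. So for every $\vartheta$, the centered vector $\xi(\vartheta)=\Gamma(\vartheta)-\bar\Gamma(\vartheta)-\Gamma^0$ satisfies
\[
|\xi(\vartheta)|\le Q:=CN\sum_kI(|\varepsilon-c_k|\le C\gamma N)+C\gamma.
\]
By \eqref{F} and (A6), for nonrandom $\vartheta$ and $\vartheta'$,
\begin{equation}\label{envelope}
EQ^2+E(NQ)\le C\gamma,\qquad E|\xi(\vartheta)-\xi(\vartheta')|\le C\int_\Omega|\vartheta-\vartheta'|.
\end{equation}

Write $\xi_i=\xi_i(\theta^{-i})$, and let $\theta^{-12}(u)$ be $\bar\theta$ for the sample without observations 1 and 2. The vector $\xi_2$ is centered given all observations but the second, and $\xi_1(\theta^{-12})$ does not involve the second. So these two vectors are uncorrelated. Integrating out observation 1 by \eqref{envelope}, we get
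\[
|E\xi_1^T\xi_2|\le E\{|\xi_1-\xi_1(\theta^{-12})|\,Q_2\}\le CE\Bigl\{Q_2\int_\Omega|\theta^{-1}(u)-\theta^{-12}(u)|\,du\Bigr\}.
\]
The integrand vanishes when $|u-U_2|>h$. Elsewhere, its expectation given observation 2 is at most $CN_2/m$, by Lemma \ref{stable}(b). Hence $|E\xi_1^T\xi_2|\le ChE(NQ)/m\le C\gamma/n$. By exchangeability,
\begin{equation}\label{variance}
E\Bigl|n^{-1/2}\sum_i\xi_i\Bigr|^2\le EQ^2+n|E\xi_1^T\xi_2|\le C\gamma.
\end{equation}

\medskip\noindent\emph{Step 4: the leading term.}
Let $u$ be interior to $\Omega$. By \eqref{H} and the symmetry of $K$, as $h\to0$ and $u'\to u$,
\begin{equation}\label{H0}
H(u')\to H_0(u):=f_U(u)\diag\{D_1(u),\ \mu_2\Pi^TD_1(u)\Pi\}.
\end{equation}
The conditional expectation in $A(u)$ is a block of $D_1(u)$ padded with zeros, so it is continuous. It follows that $\delta_k^h\to\delta_k$ almost surely. As $|\delta_k^h|\le CN$, the convergence also holds in mean square. Therefore $E|n^{-1/2}\sum_i\Gamma_i^0-W_n|^2\to0$.

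Since $\Gamma_i(\theta^{-i})=\bar\Gamma(\theta^{-i})+\xi_i+\Gamma_i^0$, this combines with \eqref{orth}, \eqref{drift} and \eqref{variance} to prove \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pointwise}]
This is the usual convexity argument, as in \cite{KLZ}. Put $\kappa=m^{-1/2}+h^2$ and $\zeta^*=\frac12\mu_2h^2(\zeta(u)^T,0^T)^T\in\mathbb R^p$. For $|t|\le1$ and each $k$, we have $r_u=\frac12h^2t^2V_k^T\zeta(u)+o(h^2)N$. Use \eqref{F} and \eqref{H0} for the mean, and \eqref{moments} for the variance. Uniformly for bounded $s$, they give
\[
E\Bigl|\frac1{m\kappa}\sum_i\{\psi_{u,i}(\kappa s)-g_{u,i}\}-H_0(u)(s-\zeta^*/\kappa)\Bigr|^2\to0.
\]
Integrate in $s$ and apply the convexity lemma to $(m\kappa^2)^{-1}\sum_i\ell_{u,i}(\kappa s)$. This yields
\[
\tilde\theta(u)=\zeta^*-H_0(u)^{-1}m^{-1}\sum_ig_{u,i}+o_p(\kappa).
\]
By Lyapunov's theorem, the first block of $m^{-1/2}\sum_ig_{u,i}$ converges in law to $N(0,\nu_0f_U(u)\Sigma_1(u))$. This proves the first claim.

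Holding $\beta$ at a root-$n$ consistent estimator fixes the $\beta$-block of $s$ at a value that is $o_p(1)$. The quadratic expansion is uniform on compact sets, so that block may be set to zero. The convexity lemma in the remaining coordinates proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oracle}]
By Theorem \ref{main}, with probability tending to one the penalty weights are $0$ on the nonzero coefficients and $\lambda_n$ on the others. Up to a constant, the objective is then $M_n(s_1,s_2)+q\sqrt n\lambda_n\|s_2\|_1$.

Let $\hat s_1$ minimize $M_n(\cdot,0)$. By \eqref{quadratic} and the convexity lemma, $\hat s_1=-(cS_1)^{-1}W_{n1}+o_p(1)$, where $W_{n1}$ is the first block of $W_n$. Moreover, $M_n$ is uniformly $O_p(1)$ on compact sets. Being convex, it has an $O_p(1)$ Lipschitz constant on the unit ball around $(\hat s_1,0)$.

Since $\sqrt n\lambda_n\to\infty$, with probability tending to one, replacing a nonzero $s_2$ by $0$ strictly lowers the objective throughout that ball. By convexity, the global minimizers are then exactly the points $(s_1,0)$ with $s_1$ minimizing $M_n(\cdot,0)$. Both assertions follow.
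\end{proof}

\begin{thebibliography}{99}\small
\bibitem{CSA} Chen, Q., Syrgkanis, V. and Austern, M. (2022). Debiased machine learning without sample-splitting for stable estimators. arXiv:2206.01825.
\bibitem{CW} Chiang, H. D. and Wu, W. B. (2026). Bias correction and inference for panel quantile regression. arXiv:2610.36443.
\bibitem{FH} Fan, J. and Huang, T. (2005). Profile likelihood inferences on semiparametric varying-coefficient partially linear models. \emph{Bernoulli} \textbf{11} 1031--1057.
\bibitem{FL} Fan, J. and Li, R. (2001). Variable selection via nonconcave penalized likelihood and its oracle properties. \emph{J. Amer. Statist. Assoc.} \textbf{96} 1348--1360.
\bibitem{FGW} Franguridi, G., Gafarov, B. and W\"uthrich, K. Bias correction for quantile regression estimators. arXiv:2011.03073.
\bibitem{GGV} Galvao, A. F., Gu, J. and Volgushev, S. (2020). On the unbiased asymptotic normality of quantile regression with fixed effects. \emph{J. Econometrics} \textbf{218} 178--215.
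\bibitem{GS} Guerre, E. and Sabbah, C. (2012). Uniform bias study and Bahadur representation for local polynomial estimators of the conditional quantile function. \emph{Econometric Theory} \textbf{28} 87--129.
\bibitem{HP} Hjort, N. L. and Pollard, D. (1993). Asymptotics for minimisers of convex processes. arXiv:1107.3806.
\bibitem{KLZ} Kai, B., Li, R. and Zou, H. (2011). New efficient estimation and variable selection methods for semiparametric varying-coefficient partially linear models. \emph{Ann. Statist.} \textbf{39} 305--332.
\bibitem{Kiefer} Kiefer, J. (1967). On Bahadur's representation of sample quantiles. \emph{Ann. Math. Statist.} \textbf{38} 1323--1342.
\bibitem{KLX} Kong, E., Linton, O. and Xia, Y. (2010). Uniform Bahadur representation for local polynomial estimates of M-regression and its application to the additive model. \emph{Econometric Theory} \textbf{26} 1529--1564.
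\bibitem{MMW} Mak, W.-K., Morton, D. P. and Wood, R. K. (1999). Monte Carlo bounding techniques for determining solution quality in stochastic programs. \emph{Oper. Res. Lett.} \textbf{24} 47--56.
\bibitem{Newey} Newey, W. K. (1994). The asymptotic variance of semiparametric estimators. \emph{Econometrica} \textbf{62} 1349--1382.
\bibitem{Pollard} Pollard, D. (1991). Asymptotics for least absolute deviation regression estimators. \emph{Econometric Theory} \textbf{7} 186--199.
\bibitem{Ros} Rosenthal, H. P. (1970). On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables. \emph{Israel J. Math.} \textbf{8} 273--303.
\bibitem{SSSS} Shalev-Shwartz, S., Shamir, O., Srebro, N. and Sridharan, K. (2010). Learnability, stability and uniform convergence. \emph{J. Mach. Learn. Res.} \textbf{11} 2635--2670.
\bibitem{VCC} Volgushev, S., Chao, S.-K. and Cheng, G. (2019). Distributed inference for quantile regression processes. \emph{Ann. Statist.} \textbf{47} 1634--1662.
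\bibitem{ZL} Zou, H. and Li, R. (2008). One-step sparse estimates in nonconcave penalized likelihood models. \emph{Ann. Statist.} \textbf{36} 1509--1533.
\bibitem{ZY} Zou, H. and Yuan, M. (2008). Composite quantile regression and the oracle model selection theory. \emph{Ann. Statist.} \textbf{36} 1108--1126.
\end{thebibliography}

\end{document}
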